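# Debye screening from one explicit barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arroyo-Rabasa and Winter proved that a repulsive point charge of any size is exponentially screened in a stationary Vlasov–Poisson plasma. We give a short elementary proof. The Coulomb potential multiplied by a logistic function is a global supersolution, and it already has the sharp decay. One increasing iteration below it therefore gives existence and screening together, with explicit constants. We also determine how the constants must depend on the charge.

## 1. The theorem

Let $f_0(v)=F(|v|^2/2)$ be a probability density on $\mathbb R^3$, where $F\in C[0,\infty)\cap C^1(0,\infty)$ and

$$|F(s)|+|F'(s)|\le \frac{C_0}{1+s^2},\qquad F'(s)\le 0\qquad(s>0).\tag{1}$$

For $\theta>0$ consider

$$v\cdot\nabla_xf-\nabla Q\cdot\nabla_vf=0,\qquad -\Delta Q=\rho-1+\theta\delta_0,\qquad \rho(x)=\int f(x,v)\,dv.\tag{2}$$

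As in [1], a *weak solution* is a pair $f\in C(\mathbb R^3\times\mathbb R^3)$, $Q\in W^{1,1}_{\rm loc}(\mathbb R^3)$ such that:

* $\int|f(x,v)|\,dv$ is finite for every $x$ and locally integrable in $x$;
* $f(x,v)\to f_0(v)$ as $|x|\to\infty$, for every $v$;
* the Poisson equation in (2) holds in distributions;
* $\iint f\,v\cdot\nabla_x\varphi=\iint f\,\nabla Q\cdot\nabla_v\varphi$ for all $\varphi\in C_c^\infty(\mathbb R^3\times\mathbb R^3)$.

Write $r=|x|$, and define the screening length $\lambda$ and the Yukawa potential $\Phi$ by

$$\sigma=\int\frac{f_0(v)}{|v|^2}\,dv,\qquad \lambda=\sigma^{-1/2},\qquad \Phi(x)=\frac{e^{-r/\lambda}}{4\pi r}.$$

**Theorem 1.** *Assume (1). Let $K>0$ be the constant in (7) below, which depends only on $F$. Let $\theta>0$ and $R=K\theta/4\pi$. Then (2) has a weak solution, with $f\ge0$ depending only on $|x|$ and $|v|$, such that*

$$\theta\Phi\le Q\le(1+e^{R/\lambda})\,\theta\Phi,\tag{3}$$

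$$0\le1-\rho\le\min\{\sigma Q,\;2e^{(R-r)/\lambda}\}.\tag{4}$$

*In particular, with $C=\max\{(1+e^{R/\lambda})/4\pi,\ 2e^{R/\lambda}/\theta\}$,*

$$0\le Q\le C\theta\,\frac{e^{-r/\lambda}}{r},\qquad |1-\rho|\le C\theta\,e^{-r/\lambda}.\tag{5}$$

*If $f_0$ is the Maxwellian of temperature $T$, then $\lambda$ is the Debye length $\sqrt T$.*

This contains the main theorem of [1], which assumes $F'<0$. The constant in (5) depends on $\theta$, and Section 3 shows that this is unavoidable. The constant for $Q$ is uniform on every interval $0<\theta\le\theta_0$.

### Previous proofs

Arroyo-Rabasa and Winter [1] set $f=F(Q+|v|^2/2)$ and reduce (2) to a fixed-point equation for $Q$. They solve it by Schaefer's theorem. This requires $L^q\to L^p$ continuity of the nonlinearity, the compact embedding of radial $H^1$ functions, and an a priori bound from the Hardy–Littlewood–Sobolev inequality. They then obtain the decay in three stages: algebraic, exponential with a smaller rate, and finally sharp. A further comparison argument treats the dependence on $\theta$.

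Winter [2] proves existence for arbitrary finite background measures, under a stronger decay assumption on $F$. He avoids radial symmetry, but again uses Schaefer's theorem, Riesz potential estimates and compactness, and he does not prove exponential decay. I know of no proof of the full theorem other than [1].

Related semilinear equations with point or measure sources are classical in Thomas–Fermi theory [3, 4]. No result of these four papers is used below.

### What is new

I keep the ansatz and the fixed-point equation of [1]. Monotone iteration is also classical [5], and sub- and supersolutions have been used for confined Vlasov–Poisson equilibria [6].

The new ingredient is the explicit barrier (9), which works for every $\theta>0$ and is verified by the elementary inequality (10). It replaces both the existence argument and the decay argument of [1]. The proof needs no compactness, topological fixed-point theorem, Sobolev-type inequality or bootstrap. The explicit upper bounds in (3) and (4), and Proposition 2, also appear to be new.

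## 2. Proof of Theorem 1

We use the usual formula for the radial Laplacian. If $w\in C^1[0,\infty)$ is piecewise $C^2$, then in distributions

$$-\Delta\frac{w(r)}{4\pi r}=w(0)\,\delta_0-\frac{w''(r)}{4\pi r}.\tag{6}$$

(Apply Green's formula on $\{r>\varepsilon\}$. The flux $w(\varepsilon)-\varepsilon w'(\varepsilon)$ tends to $w(0)$.) In particular $(\sigma-\Delta)\Phi=\delta_0$. Note also that $\Phi\in W^{1,1}\cap L^2$.

### Step 1. The nonlinearity

For $y\ge0$ let

$$g(y)=\int F\big(y+\tfrac12|v|^2\big)\,dv=4\pi\int_0^\infty s^2F\big(y+\tfrac12s^2\big)\,ds.$$

By (1) we may differentiate under the integral. Integrating by parts in $s$, and then differentiating again, gives

$$g'(y)=-4\pi\int_0^\infty F\big(y+\tfrac12s^2\big)\,ds,\qquad g''(y)=-4\pi\int_0^\infty F'\big(y+\tfrac12s^2\big)\,ds.$$

Hence $0\le g\le g(0)=1$, $g'(0)=-\sigma$, and $g''$ is nonnegative and bounded. For the Maxwellian, $g(y)=e^{-y/T}$, so $\sigma=1/T$ and $\lambda=\sqrt T$.

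Set

$$b(y)=g(y)-1+\sigma y,\qquad K=\max\Big\{\sigma,\ \frac{\sup g''}{2\sigma}\Big\}.\tag{7}$$

Since $b(0)=b'(0)=0$, $\ 0\le b''\le2\sigma K$ and $g\le1$,

$$b\text{ is nondecreasing},\qquad 0\le b(y)\le\sigma y\min\{1,Ky\}.\tag{8}$$

Thus the map

$$\mathcal Tu=\theta\Phi+\Phi*b(u)$$

preserves the order of nonnegative functions on $\mathbb R^3\setminus\{0\}$.

### Step 2. The barrier

Recall that $R=K\theta/4\pi$, and define

$$p(r)=\frac1{1+e^{(r-R)/\lambda}},\qquad W(x)=\frac{\theta}{4\pi r}\,\frac{p(r)}{p(0)}.\tag{9}$$

We claim that $\mathcal TW\le W$. From $p'=-p(1-p)/\lambda$ we get $p''=\sigma p(1-p)(1-2p)$. So (6) gives

$$(\sigma-\Delta)W=\theta\delta_0+m,\qquad m=\sigma W\,p\,(3-2p).$$

The key inequality is

$$\min\{1,KW\}\le\min\{1,2p\}\le p\,(3-2p).\tag{10}$$

There are two cases.

* If $r\le R$, then $2p\ge1$, and $p(3-2p)=1+(1-p)(2p-1)\ge1$.
* If $r\ge R$, then $2p\le1$, so $3-2p\ge2$. Also $KW=\dfrac Rr\,\dfrac{p}{p(0)}\le2p$, because $p(0)\ge\frac12$.

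By (8) and (10), $m\ge b(W)$.

Both $W$ and $m$ lie in $L^1\cap L^2$. The integrable function $W-\theta\Phi-\Phi*m$ is annihilated by $\sigma-\Delta$, so its Fourier transform vanishes. It is also continuous away from $0$, since a convolution of two $L^2$ functions is continuous. Therefore, at every $x\ne0$,

$$W=\theta\Phi+\Phi*m\ge\theta\Phi+\Phi*b(W)=\mathcal TW.$$

### Step 3. The potential

Put $Q_0=0$ and $Q_{n+1}=\mathcal TQ_n$. Since $\mathcal T$ preserves order and $\mathcal TW\le W$, induction gives

$$\theta\Phi=Q_1\le Q_2\le\dots\le W.$$

Each $Q_n$ is radial. By monotone convergence, the limit $Q$ satisfies

$$Q=\theta\Phi+\Phi*b(Q),\qquad\theta\Phi\le Q\le W.\tag{11}$$

Applying $\sigma-\Delta$ and cancelling $\sigma Q$ gives

$$-\Delta Q=g(Q)-1+\theta\delta_0.\tag{12}$$

Since $p(r)\le e^{(R-r)/\lambda}$ and $1/p(0)=1+e^{-R/\lambda}$, the bounds in (11) give (3). Using $g\ge0$, $b\ge0$, $K\ge\sigma$ and (10), we also obtain

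$$0\le1-g(Q)\le\min\{1,\sigma Q\}\le\min\{1,KW\}\le2p\le2e^{(R-r)/\lambda}.\tag{13}$$

### Step 4. The distribution function

We have $0\le b(Q)\le\sigma W\in L^1\cap L^2$ and $\Phi\in W^{1,1}\cap L^2$. So $\Phi*b(Q)$ is continuous and belongs to $W^{1,1}$. By (11), $Q\in W^{1,1}$ and $Q$ is continuous away from $0$. Moreover $Q\to\infty$ at $0$ and $Q\to0$ at infinity.

Define

$$f(x,v)=F(H),\qquad H=Q(x)+\tfrac12|v|^2,$$

with the conventions $Q(0)=\infty$ and $F(\infty)=g(\infty)=0$. Then $f$ is nonnegative, radial and continuous, and it tends to $f_0(v)$ as $|x|\to\infty$. Its density is $\rho=g(Q)\in[0,1]$. Hence the integrability conditions hold, (12) is the Poisson equation, and (13) gives (4).

Finally, $H\in W^{1,1}_{\rm loc}$ has a positive lower bound on each bounded set, and $F'$ is continuous and bounded on $(0,\infty)$. The chain rule for weak derivatives gives $f\in W^{1,1}_{\rm loc}$ and

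$$v\cdot\nabla_xf=F'(H)\,v\cdot\nabla Q=\nabla Q\cdot\nabla_vf.$$

Multiply by a test function and integrate by parts, in $x$ on the left and in $v$ on the right. This is the weak Vlasov equation, and Theorem 1 is proved. ∎

*Remark.* The barrier behaves like the Coulomb potential near the charge and like a multiple of the Yukawa potential far outside the radius $R$. For the Maxwellian, $K=1/T$, so $R=\theta/(4\pi T)$ is the distance at which the Coulomb energy equals the temperature.

## 3. Complement: dependence on the charge

This section is not needed for Theorem 1. It shows that allowing $C$ to depend on $\theta$ is not a weakness of the method.

The theorem in [1] does not say what $C$ in (5) depends on. The last lemma of its arXiv version asserts that the potential for charge $\theta$ is at most $\theta$ times the potential for charge $1$. The proof uses the inequality $g(\theta y)\le\theta g(y)+(1-\theta)g(0)$, which convexity gives only for $\theta\le1$. In that range, (3) also gives a uniform constant for $Q$. Neither estimate in (5) holds uniformly for all $\theta>0$.

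**Proposition 2.**

(a) *If any weak solution satisfies the second bound in (5) for all $x$, then $C\ge1/\theta$.*

(b) *If any weak solution with $f\ge0$ satisfies the first bound in (5), then $C\ge c\exp(c\,\theta^{1/3}/\lambda)$, where $c>0$ is an absolute constant.*

(c) *For $\theta\ge1$, the solution constructed above satisfies (5) with $C=\exp(c'\theta^{1/3})$, where $c'$ depends only on $F$.*

Together with Theorem 1, this shows that the best constant in (5) for our solution has order $1/\theta$ as $\theta\to0$. Its logarithm has order $\theta^{1/3}$ as $\theta\to\infty$.

*Proof.* (a) The function $Q-\theta/(4\pi r)$ has bounded Laplacian, so it is $C^1$. Thus $\nabla Q=-\theta x/(4\pi r^3)+O(1)$ near $0$.

Test the Vlasov equation with $\chi(x/\varepsilon)\zeta(v)$, where $\chi,\zeta\in C_c^\infty(\mathbb R^3)$. The transport term is $O(\varepsilon^2)$. Divide by $\varepsilon$ and let $\varepsilon\to0$. Continuity of $f$ gives

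$$\Big(\int\chi(z)\frac{z}{|z|^3}\,dz\Big)\cdot\int f(0,v)\nabla\zeta(v)\,dv=0.$$

The first vector can be chosen arbitrarily, so $f(0,\cdot)$ is constant. Being integrable, it is zero. Hence $\rho(0)=0$ and $1\le C\theta$.

(b) Fix $0\le\psi\in C_c^\infty(\mathbb R^3)$ equal to $1$ on the unit ball, and put $\psi_S=\psi(\cdot/S)$. Since $\rho\ge0$ and $\Delta\psi_S$ vanishes for $r<S$,

$$\theta=\int(1-\rho)\psi_S-\int Q\,\Delta\psi_S\le S^3\|\psi\|_1+C\theta e^{-S/\lambda}\|\Delta\psi\|_1.$$

Choose $S$ with $S^3\|\psi\|_1=\theta/2$. Then $C\ge e^{S/\lambda}/(2\|\Delta\psi\|_1)$.

(c) Let $\eta=1-g(1/(2K))>0$, and define $S$ by $\frac{4\pi}3\eta S^3=\theta$. By (6),

$$U=\frac{\eta}{6r}(S-r)_+^2(2S+r)\qquad\text{satisfies}\qquad-\Delta U=\theta\delta_0-\eta\mathbf 1_{\{r<S\}}.$$

Let $\widetilde W$ be the barrier (9) for the charge $\tilde\theta=4\pi S/K$, whose radius is $S$. Put $V=U+\widetilde W$.

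For $0<r<S$, the logistic factor of $\widetilde W$ is concave and at least $\frac12$. So $-\Delta\widetilde W\ge0$ and $V\ge1/(2K)$ there, which gives $-\Delta V\ge-\eta\ge g(V)-1$. For $r>S$ we have $V=\widetilde W$, and Step 2 gives $-\Delta V\ge g(V)-1$. Consequently

$$(\sigma-\Delta)V=(\theta+\tilde\theta)\delta_0+\tilde m,\qquad b(V)\le\tilde m\in L^1\cap L^2.$$

As in Steps 2 and 3, $\mathcal TV\le V$, and hence $Q\le V$. Since $U\le\frac{\theta}{4\pi r}\mathbf 1_{\{r<S\}}$,

$$Q\le(\theta+\tilde\theta)(1+e^{S/\lambda})\,\Phi.$$

Also $0\le1-\rho\le2e^{(S-r)/\lambda}$. This is trivial for $r\le S$, and for $r>S$ it follows from $Q\le\widetilde W$ as in (13). Both $S$ and $\tilde\theta$ are constant multiples of $\theta^{1/3}$, so (c) follows. ∎
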